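\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[From Walsh functions to Fourier frames]{From Walsh functions to Fourier frames on non-spectral fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Wang found singular measures without atoms that have Fourier frames but no three mutually orthogonal exponentials. We give a short, self-contained proof for the same measures and frequencies. A norm-convergent product of invertible operators carries the Walsh basis onto the exponentials, which therefore form a Riesz basis.
\end{abstract}

\maketitle

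\tableofcontents

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda x}$, and consider a Borel probability measure $\mu$ on $\mathbb R$ with compact support. A family $\{e_\lambda\}_{\lambda\in\Lambda}$ is a \emph{Fourier frame} for $L^2(\mu)$ if, for some constants $0<A\le B<\infty$,
$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\le B\|f\|^2\qquad(f\in L^2(\mu)).
$$
In that case $\mu$ is \emph{frame spectral}, with \emph{frame spectrum} $\Lambda$. The measure is \emph{spectral} if some family of exponentials is an orthonormal basis. A \emph{Riesz basis} is the image of an orthonormal basis under a bounded invertible operator $T$. Every Riesz basis is a frame, since the sum above then equals $\|T^*f\|^2$.

\medskip

Jorgensen and Pedersen \cite{JP} showed that the one-fourth Cantor measure is spectral, whereas the one-third Cantor measure has no three mutually orthogonal exponentials. This led to a question going back to Strichartz \cite{St}.

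\medskip

{\bf (Q):} Are there fractal measures that are frame spectral without being spectral?

\medskip

Here a fractal measure is a singular measure without atoms. He, Lai and Lau \cite{HLL} gave examples by convolving a spectral measure with a discrete one, but these still have infinite orthogonal sets of exponentials. The main theorem of Lai and Wang \cite[Theorem 1.4]{LW} provides examples in which all such sets are finite. The one-third Cantor measure itself has recently been shown to have no Fourier frame \cite{DLT,FSW}. The examples of Lai and Wang belong to the following class.

\begin{Def}\label{def}
Let $M_j,K_j\ge1$ and $0\le\alpha_j<M_j$ be integers with $N_j:=M_jK_j+\alpha_j\ge2$. Put
$$
P_0=1,\qquad P_j=N_1\cdots N_j,\qquad \epsilon_j=\frac{2\pi\alpha_j\sqrt{M_j}}{K_j}.
$$
Take independent digits $a_j$, uniform on $\{0,\dots,M_j-1\}$, and let $\mu$ be the distribution of
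$$
x=\sum_{j=1}^\infty\frac{a_jK_j}{P_j}.
$$
The associated set of frequencies is
$$
\Lambda=\Big\{\sum_{j=1}^n l_jP_{j-1}:\ n\ge1,\ l_j\in\{0,\dots,M_j-1\}\Big\}.
$$
\end{Def}

We give new proofs of the two theorems below. The frame property in the first is due to Lai and Wang, and the basis property to Dutkay, Emami and Lai \cite{DEL}.

\begin{theorem}\label{thRiesz}
If $\alpha_j\ge1$ for all $j$ and $\sum_j\epsilon_j<\infty$, then $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz basis for $L^2(\mu)$.
\end{theorem}

The second is the main theorem of \cite{LW} in explicit form. The examples chosen there are $N_j=p^{2j-1}$, for a prime $p\equiv3\pmod4$.

\begin{theorem}\label{thMain}
Let $N_j\equiv3\pmod 4$ be positive integers with $\sum_j1/N_j<\infty$, and take $M_j=2$, $\alpha_j=1$ and $K_j=(N_j-1)/2$. Then $\mu$ is singular, has no atoms, and has no three mutually orthogonal exponentials. In particular it is not spectral. Nevertheless $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Fourier frame, and even a Riesz basis, for $L^2(\mu)$.
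\end{theorem}

The earlier proofs known to us \cite{LW,DEL} go through towers of finite frames; see also the survey \cite{DLW}. They establish frame inequalities for discrete approximations of $\mu$ by induction and transfer them to step functions. Passing to $\mu$ then requires a uniform lower bound for the Fourier transforms of the tails of $\mu$. The basis property takes a further argument \cite[Section 4]{DEL}.

\medskip

Our proof uses none of these steps. When $M_j=2$, it runs as follows. On the support of $\mu$, the exponential $u_j=e_{P_{j-1}}$ is within $2\pi/N_j$ of the Rademacher function $r_j=(-1)^{a_j}$, and it does not depend on the digits before $a_j$. The operator $T_j$ that substitutes $u_j$ for $r_j$ is thus within $O(1/N_j)$ of the identity. The product $T_1T_2\cdots$ is invertible, and it turns products of the $r_j$, which are the Walsh functions, into products of the $u_j$, which are the $e_\lambda$.

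\medskip

Obtaining a basis by perturbing an orthonormal one is the classical method of Paley and Wiener \cite{PW}. The comparison of phases in Lemma \ref{lem} adapts the one that Lai and Wang make for finite Fourier matrices, and it gives their constant $\epsilon_j$. The parity argument in Section 3 is that of \cite{JP,LW}. Walsh functions are also used in \cite{FSW}, as test functions to rule out frames. What we add is the product of substitution operators.

\medskip

Theorem \ref{thRiesz} is proved in Section 2 and Theorem \ref{thMain} in Section 3. The appendix is needed for neither. It recovers the general statements on towers in \cite[Theorems 1.2 and 1.3]{LW}, including the case where some $\alpha_j$ vanish.

\section{Construction of Riesz bases}

Assume the hypotheses of Theorem \ref{thRiesz}, and put
$$
y_j=P_j\sum_{k>j}\frac{a_kK_k}{P_k}\qquad(j\ge0).
$$
Since $a_kK_k<N_k-1$ and $\sum_{k>j}(N_k-1)/P_k=1/P_j$, we have $0\le y_j<1$. So $y_j$ is the fractional part of $P_jx$, and $a_jK_j$ is the integer part of $N_jy_{j-1}=a_jK_j+y_j$. Thus $x$ determines its digits, and $L^2(\mu)$ is the $L^2$ space of the independent variables $a_1,a_2,\dots$. Define
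\begin{equation}\label{ru}
r_j=e^{2\pi ia_j/M_j},\qquad u_j=e^{2\pi iP_{j-1}x}=e^{2\pi i(a_jK_j+y_j)/N_j}.
\end{equation}
The last expression shows that $u_j$ depends only on $a_j,a_{j+1},\dots$.

\medskip

For fixed $n$, the \emph{Walsh functions} $r_1^{l_1}\cdots r_n^{l_n}$, with $0\le l_j<M_j$, are an orthonormal basis for the functions of $a_1,\dots,a_n$. Hence all Walsh functions together are an orthonormal basis for $L^2(\mu)$. Expanding in the variable $a_j$ alone, we can write each $f\in L^2(\mu)$ uniquely as
$$
f=\sum_{l=0}^{M_j-1}r_j^l\,g_l,\qquad\text{where no $g_l$ depends on $a_j$},
$$
and then $\|f\|^2=\sum_l\|g_l\|^2$. We define
$$
T_jf=\sum_{l=0}^{M_j-1}u_j^l\,g_l.
$$

\begin{Lem}\label{lem}
We have $\|T_j-I\|\le\epsilon_j$, and $T_j$ is invertible.
\end{Lem}

\begin{proof}
We drop the index $j$. By (\ref{ru}) and $N=MK+\alpha$,
$$
u=r\,e^{2\pi i(y-\alpha a/M)/N}.
$$
Both $y$ and $\alpha a/M$ lie in $[0,\alpha]$. Hence $|u^l-r^l|\le2\pi l\alpha/N\le2\pi\alpha/K$ for $0\le l<M$, and
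$$
\|Tf-f\|\le\frac{2\pi\alpha}{K}\sum_l\|g_l\|\le\frac{2\pi\alpha\sqrt M}{K}\,\|f\|=\epsilon\|f\|.
$$
This already gives invertibility when $\epsilon<1$. In general, write
$$
Tf=\sum_l\big(e^{2\pi iaK/N}\big)^l\,e^{2\pi ily/N}g_l .
$$
With the other digits fixed, the $M$ values of $Tf$ are obtained by multiplying the $g_l$ by unimodular numbers and applying a constant Vandermonde matrix. Its nodes $e^{2\pi iaK/N}$ are distinct because $0\le aK<N$. Both operations have bounded inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thRiesz}]
For $n\ge m$, expanding the product of the operators $I+(T_j-I)$ gives
$$
\|T_m\cdots T_n-I\|\le\prod_{j\ge m}(1+\epsilon_j)-1,
$$
and the right side tends to $0$ as $m\to\infty$. So $T=\lim_nT_1\cdots T_n$ exists in operator norm. For large $m$ we have $T=T_1\cdots T_{m-1}R$ with $\|R-I\|<1$, and hence $T$ is invertible.

Now let $w=r_1^{l_1}\cdots r_n^{l_n}$ be a Walsh function. Every $T_j$ with $j>n$ fixes $w$. For $j\le n$,
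$$
T_j\big(r_1^{l_1}\cdots r_j^{l_j}\,u_{j+1}^{l_{j+1}}\cdots u_n^{l_n}\big)
=r_1^{l_1}\cdots r_{j-1}^{l_{j-1}}\,u_j^{l_j}\cdots u_n^{l_n},
$$
because no factor on the left other than $r_j^{l_j}$ depends on $a_j$. Applying $T_n,T_{n-1},\dots,T_1$ in turn, we obtain
$$
Tw=u_1^{l_1}\cdots u_n^{l_n}=e_\lambda,\qquad\lambda=\sum_{j=1}^nl_jP_{j-1}.
$$
Thus the invertible operator $T$ maps the Walsh basis onto $\{e_\lambda\}_{\lambda\in\Lambda}$.
\end{proof}

\section{Non-spectral measures}

Write $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$. Then $e_s$ and $e_t$ are orthogonal exactly when $\widehat\mu(s-t)=0$.

\begin{proof}[Proof of Theorem \ref{thMain}]
Since $K_j\ge N_j/3$, the numbers $\epsilon_j=2\sqrt2\,\pi/K_j$ are summable, and Theorem \ref{thRiesz} gives the Riesz basis. There are no atoms, because $x$ determines its digits and each sequence of digits has probability zero. The support of $\mu$ is covered by $2^n$ intervals of length $1/P_n\le3^{-n}$, so $\mu$ is singular.

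By independence,
$$
\widehat\mu(\xi)=\prod_{j=1}^\infty\frac{1+e^{-2\pi i\xi K_j/P_j}}2 .
$$
As $\sum_jK_j/P_j<\infty$, the product converges absolutely, so it vanishes only if a factor does. In that case $2\xi K_j/P_j$ is an odd integer for some $j$. Both $K_j$ and $P_j$ are odd, so $2\xi$ is a quotient of two odd integers.

If $e_s,e_t,e_v$ were mutually orthogonal, then
$$
2(s-t)+2(t-v)+2(v-s)=0
$$
would be a sum of three such quotients. Clearing denominators would give three odd integers with sum zero, which is impossible. Since $L^2(\mu)$ has infinite dimension, $\mu$ is not spectral.
\end{proof}

\begin{Rem}
If the digits may have unequal probabilities, then the mere existence statement of \cite[Theorem 1.4]{LW} also follows quickly from \cite{JP}. Let $\nu$ be the distribution of $\sum_{j\ge1}2a_j4^{-j}$, with the $a_j$ independent and uniform on $\{0,1\}$. By \cite{JP}, $L^2(\nu)$ has an orthonormal basis of exponentials. Put $d\sigma=ce^x\,d\nu$, where $c$ normalizes the mass. The norms of $L^2(\sigma)$ and $L^2(\nu)$ are equivalent, so the same exponentials are a Riesz basis for $L^2(\sigma)$. However, the absolutely convergent product
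$$
\widehat\sigma(\xi)=c\prod_{j=1}^\infty\frac{1+e^{2(1-2\pi i\xi)/4^j}}{2}
$$
has no real zero, as each exponential in it has modulus greater than $1$. So no two exponentials are orthogonal for the fractal measure $\sigma$. The idea of destroying spectrality by unequal weights appears in \cite{HLL}, where one convolution factor is weighted.
\end{Rem}

\section{Appendix: General towers}

Let $N_j\ge2$ be integers, let $0\in B_j\subset\{0,\dots,N_j-1\}$, and let $L_j\subset\mathbb Z$ be finite sets containing $0$. Put $M_j=\#B_j$, $P_j=N_1\cdots N_j$ and
$$
F_j=M_j^{-1/2}\big[e^{-2\pi ilb/N_j}\big]_{l\in L_j,\,b\in B_j},\qquad
\Lambda_n=\sum_{j=1}^nP_{j-1}L_j,\qquad\Lambda=\bigcup_n\Lambda_n.
$$
Let $\mu$ be the distribution of $x=\sum_jb_j/P_j$, where the $b_j$ are independent and uniform on $B_j$. Put $y_n=P_n\sum_{j>n}b_j/P_j$, and let $\mu_{>n}$ be the distribution of $y_n/P_n$. Each event $b_j=N_j-1$ has probability at most $1/2$. So almost surely all $y_n<1$, and $x$ determines its digits as in Section 2.

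The next proposition, with $c_j=(1-\epsilon_j)^2$ and $C_j=(1+\epsilon_j)^2$, gives \cite[Theorem 1.3(a)]{LW}. Its proof is the argument of Lai and Wang, shortened by the use of conditional expectations.

\begin{Prop}\label{prop}
Suppose that $c_j\|w\|^2\le\|F_jw\|^2\le C_j\|w\|^2$ for all $j$ and $w$, where $0<c_j\le1\le C_j$, $c=\prod c_j>0$ and $C=\prod C_j<\infty$. Suppose also that there is $\delta>0$ such that $\min_{\lambda\in\Lambda_n}|\widehat{\mu_{>n}}(\lambda)|^2\ge\delta$ for infinitely many $n$. Then $\Lambda$ is a frame spectrum for $\mu$.
\end{Prop}

\begin{proof}
For now, count each frequency once for each of its representations $\sum_jl_jP_{j-1}$. Let $E_j$ denote averaging over $b_j$. With the other digits fixed, $u_j=e_{P_{j-1}}$ is a unimodular constant times $e^{2\pi ib_j/N_j}$. Applying the hypothesis on $F_j$ and integrating over the other digits, we get
$$
c_j\|h\|^2\le\sum_{l\in L_j}\|E_j(h\,u_j^{-l})\|^2\le C_j\|h\|^2\qquad(h\in L^2(\mu)).
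$$
Multiplication by $u_j$ commutes with $E_1,\dots,E_{j-1}$, so iteration gives
$$
c\|f\|^2\le\sum_{\lambda\in\Lambda_n}\|h_\lambda\|^2\le C\|f\|^2,\qquad h_\lambda=E_n\cdots E_1(fe_{-\lambda}).
$$
Since $\langle f,e_\lambda\rangle=\int h_\lambda\,d\mu$, the upper frame bound $C$ follows. If $f$ depends only on $b_1,\dots,b_n$, then $h_\lambda$ is a constant multiple of $e^{-2\pi i\lambda y_n/P_n}$, and so $|\langle f,e_\lambda\rangle|=|\widehat{\mu_{>n}}(\lambda)|\,\|h_\lambda\|$. This gives the lower bound $c\delta$ for every function of finitely many digits. It extends to $L^2(\mu)$ by density and the upper bound.

Finally, the upper bound with $f=e_\lambda$ shows that no frequency is counted more than $C$ times. Removing repetitions therefore leaves a frame.
\end{proof}

We return to Definition \ref{def}, where $L_j=\{0,\dots,M_j-1\}$ and $B_j=K_jL_j$, and now allow $\alpha_j=0$. The following result corresponds to \cite[Theorems 1.2 and 1.3(b)]{LW}. A variance bound replaces the estimate of an infinite product used there.

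\begin{theorem}
In Definition \ref{def}, suppose that $\sum_j\epsilon_j<\infty$. Then
$$
(1-\epsilon_j)\|w\|\le\|F_jw\|\le(1+\epsilon_j)\|w\|\qquad(w\in\mathbb C^{M_j}),
$$
and $\mu$ is frame spectral. If $K_n\ge2$ for infinitely many $n$, then $\Lambda$ is a frame spectrum. Otherwise $\mathbb Z$ is one.
\end{theorem}

\begin{proof}
For $0\le a,l<M_j$ we have $|alK_j/N_j-al/M_j|=al\alpha_j/(M_jN_j)\le\alpha_j/K_j$. So $F_j$ is within $\epsilon_j$ of the unitary Fourier matrix in the Frobenius norm, which gives the displayed inequality. Each $F_j$ is also invertible, being a multiple of a Vandermonde matrix with distinct nodes. This takes care of the finitely many $j$ with $\epsilon_j\ge1$, so the first hypothesis of Proposition \ref{prop} holds.

Next, $\operatorname{Var}b_j=K_j^2(M_j^2-1)/12\le(N_j^2-1)/12$, and a telescoping sum gives
$$
\operatorname{Var}y_n\le\frac{P_n^2}{12}\sum_{j>n}\frac{N_j^2-1}{P_j^2}=\frac1{12}.
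$$
Let $K_n\ge2$ and $\lambda\in\Lambda_n$. Then $0\le\lambda<M_nP_{n-1}\le P_n/2$. With $t=\lambda/P_n$,
$$
|\widehat{\mu_{>n}}(\lambda)|\ge\mathbb E\cos\big(2\pi t(y_n-\mathbb Ey_n)\big)\ge1-2\pi^2t^2\operatorname{Var}y_n\ge1-\frac{\pi^2}{24}>\frac12 .
$$
If $K_n\ge2$ infinitely often, Proposition \ref{prop} therefore applies with $\delta=1/4$.

Otherwise $K_j=1$ for all large $j$, and $\epsilon_j\to0$ forces $\alpha_j=0$ for all large $j$. Some $y_n$ is then uniform on $[0,1]$. So $\mu$ is normalized Lebesgue measure on a finite union of intervals in $[0,1]$, and $\mathbb Z$ is a frame spectrum by Parseval's identity.
\end{proof}

\begin{Rem}
The last case has to be separated, although the arXiv version of \cite[Theorem 1.3(b)]{LW} does not do so. If $N_j=M_j=2$ for all $j$, then $\mu$ is Lebesgue measure on $[0,1]$, and $\Lambda=\{0,1,2,\dots\}$ is not a frame spectrum. This does not affect the non-spectral examples.
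\end{Rem}

\end{document}
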